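\documentclass[leqno,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm,slashed,mathrsfs}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{hypothesis}[equation]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Ad}{Ad}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\Abs}{\|}{\|}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\slD}{\slashed D}
\newcommand{\bS}{\mathbf S}
\newcommand{\bgamma}{\bm\gamma}
\newcommand{\sA}{\mathscr A}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fR}{\mathfrak R}
\newcommand{\fK}{\mathfrak K}
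\newcommand{\loc}{\mathrm{loc}}
\newcommand{\del}{\partial}
\newcommand{\rd}{\mathrm d}
\newcommand{\qandq}{\quad\text{and}\quad}
\renewcommand{\epsilon}{\varepsilon}

\title{A short proof of the compactness theorem for generalized
Seiberg--Witten equations in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the abstract compactness theorem of Walpuski and Zhang for generalized Seiberg--Witten equations in dimension three, under their original hypothesis.
The main simplification is a curvature estimate which comes from one integration by parts and does not involve the degeneration parameter.
Together with a doubling inequality for the supremum of the spinor and an induction over dyadic scales, it yields the theorem.
\end{abstract}

\section{Introduction}

Taubes \cite{Tau13} discovered that a divergent sequence of stable flat $\mathrm{PSL}_2(\mathbf C)$--connections on a closed $3$--manifold still has a limit, after rescaling and away from a closed, nowhere-dense set.
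Haydys and Walpuski \cite{HW15} found the same behavior for the Seiberg--Witten equation with multiple spinors.
Walpuski and Zhang \cite{WZ21} then isolated one analytic hypothesis which guarantees it for an arbitrary quaternionic representation.
They verified this hypothesis for the two equations above and for the ADHM$_{1,2}$ Seiberg--Witten equation.
In some cases Parker \cite{Par23} has upgraded the convergence to smooth convergence, with these theorems as his starting point.
This article gives a simpler proof of the theorem of Walpuski and Zhang.
Apart from the Lichnerowicz--Weitzenb\"ock formula, it quotes only textbook inequalities and Uhlenbeck's compactness theorem.

\subsection{Generalized Seiberg--Witten equations}

We use the setting of \cite[Section 1.1]{WZ21}.
The \textbf{algebraic data} are a compact Lie group $H$ with a central element $-1$ whose square is the identity, a closed, connected, normal subgroup $G$, and a representation $\rho\colon H\to\mathrm{Sp}(S)$ on a quaternionic Hermitian vector space with $\rho(-1)=-\mathrm{id}$.
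The Lie algebra $\fg$ of $G$ carries a fixed $H$--invariant inner product.

The \textbf{geometric data} are a closed, connected, oriented Riemannian $3$--manifold $(M,g)$, a lift $\fs$ of its frame bundle to the group $(\mathrm{Sp}(1)\times H)/\mathbf Z_2$, and a connection $B$ on the associated principal $H/\langle G,-1\rangle$--bundle.
The vector bundles associated with $S$ and $\fg$ are denoted by $\bS$ and $\Ad(\fs)$.
The connections on $\fs$ which induce $B$ and the Levi-Civita connection form an affine space $\sA(\fs,B)$ over $\Omega^1(M,\Ad(\fs))$.
The $\fg$--component of the curvature of $A\in\sA(\fs,B)$ is denoted by $F_{\Ad(A)}$.
Gauge transformations take values in $G$.

An oriented orthonormal frame $e_1,e_2,e_3$ acts on $\bS$ by Clifford multiplications $\gamma_i=\gamma(e_i)$.
These are skew-adjoint, commute with $\rho$, and satisfy the quaternion relations $\gamma_i^2=\gamma_1\gamma_2\gamma_3=-1$.
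The Dirac operator is $\slD_A=\sum_i\gamma_i\nabla_{A,e_i}$.

\begin{definition}
For $\zeta\in\Lambda^2T^*M\otimes\Ad(\fs)$ and $\Phi\in\bS$, set
\[
  \bgamma(\zeta)\coloneqq\sum_{i<j}\gamma_i\gamma_j\rho(\zeta_{ij})
  \qandq
  \Gamma_\Phi\zeta\coloneqq\bgamma(\zeta)\Phi .
\]
The endomorphism $\bgamma(\zeta)$ is self-adjoint.
The \textbf{moment map} $\mu\colon\bS\to\Lambda^2T^*M\otimes\Ad(\fs)$ is characterized by
\begin{equation}\label{Eq_Mu}
  2\inner{\mu(\Phi)}{\zeta}=\inner{\Gamma_\Phi\zeta}{\Phi}.
\end{equation}
\end{definition}

\begin{definition}
A \textbf{solution} is a smooth triple $(A,\Phi,\epsilon)\in\sA(\fs,B)\times\Gamma(\bS)\times(0,\infty)$ which satisfies the \textbf{blown-up generalized Seiberg--Witten equation}
\begin{equation}\label{Eq_SW}
  \slD_A\Phi=0 \qandq \epsilon^2F_{\Ad(A)}=\mu(\Phi).
\end{equation}
\end{definition}

If $(A,\Phi,\epsilon)$ is a solution, then so is $(A,t\Phi,t\epsilon)$ for every $t>0$.

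\subsection{The abstract compactness theorem}

The following hypothesis and theorem are those of \cite[Section 1.2]{WZ21}.

\begin{hypothesis}\label{Hyp}
For suitable constants $r_0,\delta_\mu,c_0>0$ and $\Lambda\geq0$, the inequality
\[
  r\int_{B_{r/2}(x)}\abs{F_{\Ad(A)}}^2
  \leq\Lambda+c_0\,r\int_{B_r(x)}\abs{\Gamma_\Phi F_{\Ad(A)}}^2
\]
holds for every solution and every ball $B_r(x)$ with $r\leq r_0$ on which $\frac12\leq\abs{\Phi}\leq2$ and $\abs{\mu(\Phi)}\leq\delta_\mu$.
\end{hypothesis}

\begin{theorem}[Walpuski--Zhang]\label{Thm_Main}
Assume Hypothesis~\ref{Hyp}.
Let $(A_n,\Phi_n,\epsilon_n)$ be a sequence of solutions with $\Abs{\Phi_n}_{L^2}=1$ and $\epsilon_n\to0$.
Then one can find a closed, nowhere-dense set $Z\subset M$, a connection $A\in\sA(\fs|_{M\setminus Z},B)$, and a spinor $\Phi\in\Gamma(M\setminus Z,\bS)$ with these properties:
\begin{enumerate}
\item[\rm(1)]
  $\slD_A\Phi=0$, $\mu(\Phi)=0$, and $\Abs{\Phi}_{L^2}=1$.
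\item[\rm(2)]
  $\abs{\Phi}$ has a H\"older continuous extension to $M$ whose zero set is $Z$.
\item[\rm(3)]
  Along a subsequence and up to gauge transformations, $A_n\to A$ weakly in $W^{1,2}$ and $\Phi_n\to\Phi$ weakly in $W^{2,2}$ on each compact subset of $M\setminus Z$.
  Moreover, $\abs{\Phi_n}\to\abs{\Phi}$ in $C^{0,\alpha}(M)$ for some $\alpha\in(0,1)$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{Rmk_Limits}
The limit is meant in the sense provided by Uhlenbeck's theorem and patching, which is also how it is produced in \cite[Section 4]{WZ21}.
Thus $A$ is of class $W^{1,2}_\loc$ and $\Phi$ is of class $W^{2,2}_\loc$.
The $n$--th gauge transformation is defined over the $n$--th member of an exhaustion of $M\setminus Z$ by compact sets.
There it identifies $\fs$ with the patched bundle carrying the limit, for which we keep the name $\fs|_{M\setminus Z}$.
The connectedness of $M$ is tacit in \cite{WZ21}; without it, $Z$ could contain a component of $M$.
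\end{remark}

\subsection{Relation to earlier proofs}

The strategy remains that of \cite{Tau13,HW15,WZ21}.
Almgren's frequency function \cite{Alm79} shows that $\Phi$ has small energy near a point where it does not vanish, and small energy bounds the curvature.
The savings are the following.
\begin{enumerate}
\item[(1)]
  The curvature estimate in \cite[Sections 2.3--2.7]{WZ21} uses Bochner formulae for $\abs{\nabla_A\Phi}^2$ and $\abs{\mu(\Phi)}^2$, a second-order equation for $A$, an $L^\infty$ estimate for $\mu(\Phi)$, and separate arguments for small and large $\epsilon/r$.
  We instead test the Lichnerowicz--Weitzenb\"ock formula against $\Gamma_\Phi F_{\Ad(A)}$.
  The favorable sign is the one found there, but no error term involving $\epsilon$ arises.
  We also do not have to show that $\mu(\Phi)$ is small: where it is not, \eqref{Eq_Mu} does the work of Hypothesis~\ref{Hyp}.
\item[(2)]
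  The frequency function enters only through Proposition~\ref{Prop_Doubling}, a statement about suprema over balls.
  Therefore frequencies at different points need not be compared, as they are in \cite[Section 3.4]{WZ21}.
  The doubling inequality also passes to uniform limits.
  This shows that $Z$ is nowhere-dense without the proof in \cite[Section 4]{WZ21} that no energy concentrates on $Z$.
\item[(3)]
  The regularity scale and the point selection lemma of \cite[Section 3.5]{WZ21}, which goes back to \cite{Tau13}, become a short induction.
\end{enumerate}
Two ingredients are adapted from Haydys and Walpuski.
Step 1 in the proof of Proposition~\ref{Prop_Decay} is a version of the elliptic estimate in \cite[Section 3]{HW15}.
Proposition~\ref{Prop_Sphere}, which replaces the stress-energy tensor of \cite{Tau13,WZ21}, is their computation on geodesic spheres \cite[Section 4.1]{HW15}, recast as an application of Stokes' theorem.

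\paragraph{Conventions}
Given a solution, we write $\nabla=\nabla_A$, $\nabla_i=\nabla_{A,e_i}$, $F=F_{\Ad(A)}$, and
\[
  \sigma_x(r)\coloneqq\sup_{B_r(x)}\abs{\Phi}.
\]
The Laplacian is $\Delta=\nabla^*\nabla$.
The letter $c$ stands for positive constants which depend only on the data and on the constants in Hypothesis~\ref{Hyp}, and $O(f)$ for a quantity bounded by $c\abs{f}$.
Hypothesis~\ref{Hyp} persists if $r_0$ is decreased.
We take $r_0$ to be less than $1$ and less than half the injectivity radius, and decrease it once more in Section~\ref{Sec_ProofOfDoubling}.

\section{The Lichnerowicz--Weitzenb\"ock formula}

The curvature of $A$ on $\bS$ is $\rho(F)+\fR$, with $\fR$ determined by $g$ and $B$.
Set $\fK\coloneqq\sum_{i<j}\gamma_i\gamma_j\fR_{ij}$.
The Lichnerowicz--Weitzenb\"ock formula $\slD_A^2=\nabla^*\nabla+\bgamma(F)+\fK$ shows that every solution satisfies
\begin{equation}\label{Eq_LW}
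  \nabla^*\nabla\Phi+\Gamma_\Phi F+\fK\Phi=0.
\end{equation}
Pairing with $\Phi$ and using \eqref{Eq_Mu} gives
\begin{equation}\label{Eq_Bochner}
  \tfrac12\Delta\abs{\Phi}^2+E+\inner{\fK\Phi}{\Phi}=0
  \quad\text{with}\quad
  E\coloneqq\abs{\nabla\Phi}^2+2\epsilon^2\abs{F}^2.
\end{equation}
In particular, $\Delta\abs{\Phi}^2\leq c\abs{\Phi}^2$.
The mean value inequality for subsolutions \cite[Theorem 9.20]{GT01} therefore yields
\begin{equation}\label{Eq_MeanValue}
  \sigma_x(r)^2\leq cr^{-3}\int_{B_{2r}(x)}\abs{\Phi}^2
  \quad\text{for}\quad r\leq r_0/2.
\end{equation}

The next proposition contains our only use of Hypothesis~\ref{Hyp}.
If the energy of $\Phi$ is small, it improves an arbitrary curvature bound to a universal one.

\begin{prop}\label{Prop_Decay}
Assume Hypothesis~\ref{Hyp}.
For every $L\geq1$ there is a $\delta\in(0,r_0/8]$ with the following property.
Let $x\in M$ and $s\in(0,\delta]$.
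If a solution satisfies
\[
  0<\sigma_x(8s)\leq L\sigma_x(2s),\quad
  \frac1s\int_{B_{8s}(x)}\abs{\nabla\Phi}^2\leq\delta\,\sigma_x(2s)^2,
  \qandq
  s\int_{B_{8s}(x)}\abs{F}^2\leq L,
\]
then
\begin{equation}\label{Eq_Decay}
  s\int_{B_s(x)}\abs{F}^2\leq\Lambda+1
\end{equation}
and, for every $y\in B_s(x)$,
\begin{equation}\label{Eq_Oscillation}
  \abs[\big]{\abs{\Phi}(x)-\abs{\Phi}(y)}\leq\abs{\Phi}(x)\,\bigl(d(x,y)/s\bigr)^{1/4}.
\end{equation}
\end{prop}

\begin{proof}
Multiply $(\Phi,\epsilon)$ by a constant so that $\sigma_x(2s)=1$.
Then replace $(g,\epsilon)$ by $(s^{-2}g,\epsilon/s)$.
This preserves \eqref{Eq_SW}, the inequality in Hypothesis~\ref{Hyp}, and the displayed inequalities above, and it reduces us to $s=1$.
The tensor $\fR$ and the Riemann curvature are now $O(\delta)$, and the Sobolev constants of the balls $B_t\coloneqq B_t(x)$ for $t=2,4,8$ are uniformly bounded.
We have
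\[
  \Abs{\Phi}_{L^\infty(B_8)}\leq L,\quad
  \Abs{\nabla\Phi}_{L^2(B_8)}^2\leq\delta,\qandq
  \Abs{F}_{L^2(B_8)}^2\leq L .
\]
Constants denoted by $C$ may depend on $L$, but not on $\delta$.

\medskip\noindent
\textbf{Step 1.} \emph{$\Abs{\nabla\Phi}_{L^4(B_4)}\leq C\delta^{1/8}$.}

Choose a cut-off function $\chi$ which is supported in $B_8$ and equals one on $B_4$, and set $\psi\coloneqq\chi\nabla\Phi$.
Let $\slD$ be the Dirac operator on $T^*M\otimes\bS$.
Commuting derivatives in $\nabla\slD_A\Phi=0$ gives
\[
  (\slD\nabla\Phi)(e_j)=\sum_i\gamma_i\bigl(\rho(F_{ij})+\fR_{ij}\bigr)\Phi .
\]
Hence $\Abs{\slD\psi}_{L^2}\leq C$.
By the Lichnerowicz--Weitzenb\"ock formula for $\slD$,
\[
  \Abs{\nabla\psi}_{L^2}^2
  \leq\Abs{\slD\psi}_{L^2}^2+c\int_{B_8}(1+\abs{F})\abs{\psi}^2
  \leq C+C\Abs{\psi}_{L^4}^2 .
\]
On the other hand, the inequalities of H\"older, Sobolev, and Kato give
\[
  \Abs{\psi}_{L^4}
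  \leq\Abs{\psi}_{L^2}^{1/4}\Abs{\psi}_{L^6}^{3/4}
  \leq c\delta^{1/8}\Abs{\nabla\psi}_{L^2}^{3/4}.
\]
Together these imply $\Abs{\nabla\psi}_{L^2}^2\leq C+C\Abs{\nabla\psi}_{L^2}^{3/2}$.
Therefore $\Abs{\nabla\psi}_{L^2}\leq C$ and $\Abs{\psi}_{L^4}\leq C\delta^{1/8}$.

\medskip\noindent
\textbf{Step 2.} \emph{$\Abs{\Gamma_\Phi F}_{L^2(B_2)}^2\leq C\delta^{1/4}$.}

Now let $\chi\geq0$ be supported in $B_4$ and equal to one on $B_2$.
Pair \eqref{Eq_LW} with $\chi\Gamma_\Phi F=\chi\bgamma(F)\Phi$ and integrate by parts:
\[
  \int\chi\abs{\Gamma_\Phi F}^2
  =-\int\inner{\nabla\Phi}{\nabla(\chi\bgamma(F)\Phi)}
   -\int\chi\inner{\fK\Phi}{\bgamma(F)\Phi}.
\]
The term in which the derivative falls on $F$ can be dropped, because \eqref{Eq_Mu} and \eqref{Eq_SW} give
\[
  \sum_i\inner{\nabla_i\Phi}{\bgamma(\nabla_iF)\Phi}
  =\inner{\nabla\mu(\Phi)}{\nabla F}
  =\epsilon^2\abs{\nabla F}^2\geq0 .
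\]
By Cauchy--Schwarz and Step 1, the remaining terms are at most
\[
  C\int_{B_4}\abs{F}\bigl(\abs{\nabla\Phi}^2+\abs{\nabla\Phi}+\delta\bigr)\leq C\delta^{1/4}.
\]

\medskip\noindent
\textbf{Step 3.} \emph{Conclusion.}

The gradients of $\abs{\Phi}$ and $\abs{\mu(\Phi)}$ are bounded by $C\abs{\nabla\Phi}$.
By Step 1 and Morrey's inequality, the $C^{0,1/4}(B_2)$ seminorms of both functions are at most $C\delta^{1/8}$.
Recall that $\sigma_x(2)=1$.
For small $\delta$ it follows that $\frac12\leq\abs{\Phi}\leq1$ on $B_2$, that \eqref{Eq_Oscillation} holds, and that one of the inequalities
\[
  \abs{\mu(\Phi)}\leq\delta_\mu
  \quad\text{or}\quad
  \abs{\mu(\Phi)}\geq\delta_\mu/2
\]
holds throughout $B_2$.
In the first case, Hypothesis~\ref{Hyp} applies to $B_2$.
In the second case, since $F$ is a positive multiple of $\mu(\Phi)$, \eqref{Eq_Mu} gives
\[
  \delta_\mu\abs{F}\leq2\inner{\mu(\Phi)}{F}=\inner{\Gamma_\Phi F}{\Phi}\leq\abs{\Gamma_\Phi F}
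  \quad\text{on } B_2 .
\]
In both cases $\int_{B_1}\abs{F}^2\leq\Lambda+c\int_{B_2}\abs{\Gamma_\Phi F}^2$.
By Step 2, this implies \eqref{Eq_Decay} for small $\delta$.
\end{proof}

\section{The frequency function}

The first two assumptions of Proposition~\ref{Prop_Decay} will be supplied by the following result.

\begin{prop}\label{Prop_Doubling}
Let $x\in M$, $r\in(0,r_0/4]$, and $\lambda>0$.
If a solution satisfies $\abs{\Phi}\leq\frac12$ on $M$ and $\sigma_x(r)\geq r^\lambda$, then, for every $s\in(0,r]$,
\[
  \sigma_x(s)\leq c^{1+\lambda}\sigma_x(s/2)
  \qandq
  \frac1s\int_{B_s(x)}\abs{\nabla\Phi}^2\leq c\lambda\,\sigma_x(s)^2 .
\]
\end{prop}

In this section $x$ is fixed, and we write $B_t=B_t(x)$ and $\sigma=\sigma_x$.
For $t\leq r_0$, the outward unit normal $\nu$ of $\del B_t$ satisfies $\nabla_v\nu=v/t+O(t\abs{v})$ for every $v$ tangent to $\del B_t$.

\subsection{An inequality on geodesic spheres}

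\begin{prop}\label{Prop_Sphere}
For every solution and every $t\in(0,r_0]$,
\[
  \int_{\del B_t}E
  \geq\int_{\del B_t}\Bigl(2\abs{\nabla_\nu\Phi}^2+\frac1t\inner{\nabla_\nu\Phi}{\Phi}
  -ct\abs{\Phi}\abs{\nabla\Phi}-c\abs{\Phi}^2\Bigr).
\]
\end{prop}

\begin{proof}
Consider the $1$--form $\theta\coloneqq\inner{\gamma(\nu)\Phi}{\nabla\Phi}$ on $\del B_t$.
In an oriented orthonormal frame with $e_3=\nu$,
\begin{align*}
  \rd\theta(e_1,e_2)
  &=2\inner{\gamma_3\nabla_1\Phi}{\nabla_2\Phi}
   +\frac1t\inner{\Phi}{\gamma_2\nabla_1\Phi-\gamma_1\nabla_2\Phi}
   -\inner{\Phi}{\gamma_3\rho(F_{12})\Phi}\\
  &\quad+O\bigl(t\abs{\Phi}\abs{\nabla\Phi}+\abs{\Phi}^2\bigr).
\end{align*}
The Dirac equation reads $\nabla_\nu\Phi=\gamma_2\nabla_1\Phi-\gamma_1\nabla_2\Phi$.
This identifies the second term as $\frac1t\inner{\nabla_\nu\Phi}{\Phi}$.
Taking squared norms shows that the first term is
\[
  \abs{\nabla_\nu\Phi}^2-\abs{\nabla_1\Phi}^2-\abs{\nabla_2\Phi}^2
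  =2\abs{\nabla_\nu\Phi}^2-\abs{\nabla\Phi}^2 .
\]
By \eqref{Eq_Mu} and \eqref{Eq_SW}, the third term is $-2\epsilon^2\abs{F_{12}}^2\geq-2\epsilon^2\abs{F}^2$.
The claim follows from $\int_{\del B_t}\rd\theta=0$.
\end{proof}

\subsection{Proof of Proposition~\ref{Prop_Doubling}}
\label{Sec_ProofOfDoubling}

Fix $\eta\in(0,1]$.
Its only role is to keep denominators positive, and no constant below depends on it.
For $t\in(0,r_0]$ set
\[
  m(t)\coloneqq\eta+\frac1{t^2}\int_{\del B_t}\abs{\Phi}^2,\quad
  D(t)\coloneqq\frac1t\int_{\del B_t}\inner{\nabla_\nu\Phi}{\Phi},\qandq
  Y(t)\coloneqq\frac1{m(t)}\int_{\del B_t}E .
\]
The \textbf{frequency function} is $N\coloneqq D/m$.
It tends to zero as $t\to0$.

\medskip\noindent
\textbf{Step 1.} \emph{$N$ is almost monotone.}

By \eqref{Eq_Bochner} and the divergence theorem,
\begin{equation}\label{Eq_D}
  tD(t)=\int_{B_t}\bigl(E+\inner{\fK\Phi}{\Phi}\bigr).
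\end{equation}
Differentiating the definition of $m$ and \eqref{Eq_D} gives
\begin{equation}\label{Eq_Derivatives}
  tm'/m=2N+O(t^2)
  \qandq
  tD'/m=Y-N+O(t^2).
\end{equation}
By Cauchy--Schwarz, $D^2\leq m\int_{\del B_t}\abs{\nabla_\nu\Phi}^2$ and $\int_{\del B_t}\abs{\Phi}\abs{\nabla\Phi}\leq tm\sqrt Y$.
Proposition~\ref{Prop_Sphere} thus implies
\[
  Y\geq2N^2+N-ct^2\bigl(1+\sqrt Y\bigr).
\]
Either $Y\geq2N^2+N$ or $\sqrt Y\leq2(1+\abs{N})$.
In both cases, for a constant $a>0$,
\[
  tN'=Y-N-2N^2+O\bigl(t^2(1+\abs{N})\bigr)\geq-at^2(1+\abs{N}).
\]
The same $a$ works if $r_0$ is decreased, so we may assume that $e^{2ar_0^2}<2$.
Set
\[
  \tilde N(t)\coloneqq e^{2at^2}\bigl(1+N(t)\bigr)-1 .
\]
Wherever $N\geq-\frac12$, we have $\tilde N'\geq0$; and wherever $\tilde N\geq0$, we have $N>-\frac12$.
Both functions start at zero.
By continuity, $\tilde N$ is non-negative and non-decreasing on all of $(0,r_0]$.
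Consequently, $\frac12\tilde N-2at^2\leq N\leq\tilde N$.

\medskip\noindent
\textbf{Step 2.} \emph{Conclusion.}

Integrating the first identity in \eqref{Eq_Derivatives} now gives, for $0<s\leq t\leq r_0$,
\begin{equation}\label{Eq_Growth}
  c^{-1}(t/s)^{\tilde N(s)}\leq m(t)/m(s)\leq c\,(t/s)^{2\tilde N(t)}.
\end{equation}
In particular, $m(s)\leq cm(t)$.
Together with \eqref{Eq_MeanValue}, this shows that
\begin{equation}\label{Eq_MSigma}
  c^{-1}\sigma(t/2)^2\leq m(t)\leq c\sigma(t)^2+\eta .
\end{equation}
By the assumptions on $\Phi$, therefore, $m(r_0)\leq c$ and $m(2r)\geq c^{-1}r^{2\lambda}$.
Furthermore, $r^\lambda\leq\sigma(r)\leq\frac12$; that is, $\lambda\log(1/r)\geq\log2$.
Since $r\leq r_0/4$, this inequality and the left half of \eqref{Eq_Growth} yield
\[
  r^2\leq c\lambda
  \qandq
  \tilde N(2r)\leq\frac{\log c+2\lambda\log(1/r)}{\log(r_0/2r)}\leq c\lambda .
\]
Let $s\leq r$.
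By \eqref{Eq_MSigma} and the right half of \eqref{Eq_Growth},
\[
  \sigma(s)^2\leq cm(2s)\leq c\,16^{\tilde N(2r)}m(s/2)\leq c^{1+\lambda}\bigl(\sigma(s/2)^2+\eta\bigr).
\]
By \eqref{Eq_D} and \eqref{Eq_MSigma},
\[
  \frac1s\int_{B_s}\abs{\nabla\Phi}^2
  \leq N(s)m(s)+cs^2\sigma(s)^2
  \leq c\lambda\bigl(\sigma(s)^2+\eta\bigr).
\]
It remains to let $\eta$ tend to zero.
\qed

\section{Curvature and H\"older bounds}

\begin{prop}\label{Prop_Bounds}
Assume Hypothesis~\ref{Hyp}.
There is a constant $k\geq4$ such that every solution with $\abs{\Phi}\leq\frac12$ has the following properties:
\begin{enumerate}
\item[\rm(1)]
  If $\Phi(x)\neq0$ and $s=\frac1{16}\abs{\Phi}(x)^k$, then $s\int_{B_s(x)}\abs{F}^2\leq\Lambda+1$.
\item[\rm(2)]
  $\abs[\big]{\abs{\Phi}(x)-\abs{\Phi}(y)}\leq2\,d(x,y)^{1/k}$ for all $x,y\in M$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $k\geq4$ be so large that $2^{-k}\leq r_0/4$; it will be fixed below.
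Suppose that $\Phi(x)\neq0$, and set $r\coloneqq\abs{\Phi}(x)^k\leq2^{-k}$.
Every $y\in B_r(x)$ satisfies $\sigma_y(r)\geq\abs{\Phi}(x)=r^{1/k}$.
Hence Proposition~\ref{Prop_Doubling} applies at $y$ with $\lambda=1/k$.
For all $y\in B_r(x)$ and $s\leq r/16$, it gives
\begin{equation}\label{Eq_Small}
  0<\sigma_y(8s)\leq c_1\sigma_y(2s)
  \qandq
  \frac1s\int_{B_{8s}(y)}\abs{\nabla\Phi}^2\leq\frac{c_1}k\,\sigma_y(2s)^2,
\end{equation}
with $c_1\geq1$ independent of $k$.
Choose $c_2$ such that every ball of radius $8s\leq r_0$ in $M$ can be covered by at most $c_2$ balls of radius $s/2$ whose centers lie in it.
Let $\delta$ be the constant of Proposition~\ref{Prop_Decay} for $L\coloneqq\max\{c_1,2c_2(\Lambda+1)\}$.
Now fix $k$ such that $c_1/k\leq\delta$ and $2^{-k}\leq\delta$.

For $s\in(0,r/16]$, consider the assertion
\[
  P(s)\colon\qquad
  s\int_{B_s(y)}\abs{F}^2\leq\Lambda+1
  \quad\text{whenever}\quad d(x,y)\leq r-16s .
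\]
It holds for all sufficiently small $s$, because $A$ is smooth.
Suppose that $P(s/2)$ holds and that $d(x,y)\leq r-16s$.
Every $z\in B_{8s}(y)$ satisfies $d(x,z)\leq r-16(s/2)$.
Therefore, by the choice of $c_2$,
\[
  s\int_{B_{8s}(y)}\abs{F}^2\leq2c_2(\Lambda+1)\leq L .
\]
In view of \eqref{Eq_Small}, Proposition~\ref{Prop_Decay} applies at $y$ and proves $P(s)$.
By induction we reach $s=r/16$.
In the last step $y=x$, and Proposition~\ref{Prop_Decay} yields both (1) and \eqref{Eq_Oscillation}.

To prove (2), we may assume that $\abs{\Phi}(x)>\abs{\Phi}(y)$.
Set $d\coloneqq d(x,y)$ and $s\coloneqq\frac1{16}\abs{\Phi}(x)^k$.
Using \eqref{Eq_Oscillation} if $d<s$, and $\abs{\Phi}(y)\geq0$ otherwise, we obtain
\[
  \abs{\Phi}(x)-\abs{\Phi}(y)
  \leq\abs{\Phi}(x)\min\bigl\{1,(d/s)^{1/4}\bigr\}
  \leq\abs{\Phi}(x)(d/s)^{1/k}
  =(16d)^{1/k}\leq2d^{1/k}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{Thm_Main}}

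We need the following standard form of weak Uhlenbeck compactness.

\begin{theorem}[Uhlenbeck]\label{Thm_Uhlenbeck}
Let $U\subset M$ be open.
Let $(A_n)$ be a sequence in $\sA(\fs,B)$ such that $(F_{\Ad(A_n)})$ is bounded in $L^2(K)$ for every compact $K\subset U$.
Then a subsequence converges weakly in $W^{1,2}_\loc(U)$ up to $W^{2,2}$ gauge transformations, in the sense of Remark~\ref{Rmk_Limits}.
\end{theorem}

For compact domains see \cite[Theorem 1.5]{Uhl82} or \cite[Theorem A]{Weh04}, with $p=2>\frac32$.
For patching over an exhaustion see \cite[Section 4.4.2]{DK90}.
The fixed connection $B$ is harmless.
Indeed, $\fg$ is a direct summand of the Lie algebra of the structure group of $\fs$.
In a local trivialization, $A_n$ is therefore the sum of a $G$--connection with curvature $F_{\Ad(A_n)}$ and a fixed $1$--form on which gauge transformations act trivially.

\subsection{Convergence of the norms}

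By \eqref{Eq_MeanValue} and $\Abs{\Phi_n}_{L^2}=1$, there is a constant $b$ with $\abs{\Phi_n}\leq b/2$ for all $n$.
Propositions~\ref{Prop_Doubling} and~\ref{Prop_Bounds} thus apply to the solutions $(A_n,\Phi_n/b,\epsilon_n/b)$.
By Proposition~\ref{Prop_Bounds}(2), the functions $\abs{\Phi_n}$ are bounded in $C^{0,1/k}(M)$.
Fix $\alpha\in(0,1/k)$.
Along a subsequence, they converge in $C^{0,\alpha}(M)$ to a function $f$ with $\Abs{f}_{L^2}=1$.
Set $Z\coloneqq f^{-1}(0)$.
This is a closed, proper subset of $M$.

\subsection{The zero set is nowhere-dense}

Set $r\coloneqq r_0/4$, and suppose that $f$ does not vanish identically on $B_r(x)$.
Choose $\lambda>0$ with $\sup_{B_r(x)}f/b>r^\lambda$.
Proposition~\ref{Prop_Doubling} applies with this $\lambda$ for all large $n$.
By uniform convergence,
\[
  \sup_{B_s(x)}f\leq c^{1+\lambda}\sup_{B_{s/2}(x)}f
  \quad\text{for every } s\in(0,r].
\]
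Hence $f$ does not vanish identically on any ball centered at $x$.

In other words, if $x$ is an interior point of $Z$, then $B_r(x)\subset Z$.
The interior of $Z$ is therefore closed as well as open.
Since $M$ is connected and $Z\neq M$, it is empty.

\subsection{Convergence away from the zero set}

If $f(x)>0$, then, for large $n$, Proposition~\ref{Prop_Bounds}(1) bounds $F_{\Ad(A_n)}$ in $L^2$ on a ball about $x$ which does not depend on $n$.
Hence Theorem~\ref{Thm_Uhlenbeck} applies to $U=M\setminus Z$.
After passing to a subsequence and changing gauge, $A_n$ converges weakly in $W^{1,2}_\loc$ to a connection $A$.

Locally, write $A_n=A_0+a_n$ with $A_0$ smooth and fixed.
The sequence $(a_n)$ is bounded in $W^{1,2}_\loc\subset L^6_\loc$, and
\[
  \slD_{A_0}\Phi_n=-\sum_i\gamma_i\rho\bigl(a_n(e_i)\bigr)\Phi_n .
\]
Since $\abs{\Phi_n}\leq b$, the right-hand side is bounded in $L^6_\loc$.
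By interior elliptic estimates, $(\Phi_n)$ is bounded in $W^{1,6}_\loc$.
The right-hand side is then bounded in $W^{1,2}_\loc$, and so $(\Phi_n)$ is bounded in $W^{2,2}_\loc$.
A subsequence converges to a spinor $\Phi$ weakly in $W^{2,2}_\loc$, and hence locally uniformly.

It follows that $\slD_A\Phi=0$ and that $\abs{\Phi}=f$ on $M\setminus Z$.
In particular, $\Abs{\Phi}_{L^2}=1$, and $f$ is the required H\"older continuous extension of $\abs{\Phi}$.
Finally, $\mu(\Phi_n)=\epsilon_n^2F_{\Ad(A_n)}$ tends to zero in $L^2_\loc$, and therefore $\mu(\Phi)=0$.
\qed

\end{document}
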